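\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\gs}{\mathbb{GS}}
\newcommand{\NG}{\mathbb{NG}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ball}{Ball}

\title[Exact models of the theory of $\gs$]{Exact models and definable predicates\\ of the Gurarij operator system}
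\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Gurarij operator system $\gs$ is the only separable exact model of its theory, answering a question of Goldbring and Lupini. More precisely: (1) every other separable model contains $C^*(\F_\infty)$, fails the weak expectation property, and is not existentially closed; (2) the definable predicates of $\gs$ are exactly the invariant, uniformly continuous functions that are arithmetical on rational matrices; and (3) the theory of $\gs$ is Turing equivalent to true arithmetic and admits no reduction to a bounded number of quantifier blocks. We obtain the same results for the Gurarij operator space, and decide which of the previously known properties of $\gs$ it shares. Finally, we show that an exact C*-algebra elementarily equivalent to a unital separable simple nuclear one is nuclear. In particular, $\mathcal O_2$ is the only separable exact model of its theory.
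\end{abstract}

\maketitle

\section{Introduction}

The Gurarij Banach space is the Fra\"iss\'e limit of the finite-dimensional Banach spaces. By a theorem of Ben Yaacov and Henson \cite{BH}, its theory has a single separable model and eliminates quantifiers. It has two noncommutative relatives: the operator space $\NG$, found by Oikhberg \cite{Oi} and shown to be unique by Lupini \cite{L1}, and Lupini's operator system $\gs$ \cite{L2}. They are the Fra\"iss\'e limits of the finite-dimensional $1$-exact operator spaces and operator systems.

Goldbring and Lupini \cite{GL} proved five facts about $\gs$. Among separable operator systems, it is the only one that is $1$-exact and existentially closed, and the only nuclear model of $\Th(\gs)$. Its embeddings into its ultrapowers are elementary, it is a prime model, and its theory does not eliminate quantifiers. They left open whether ``nuclear'' can be weakened to ``$1$-exact'' in the second fact, and whether the five facts hold for $\NG$. Goldbring and Sinclair \cite{GS1} had asked the first question for the Cuntz algebra $\mathcal O_2$. We know of no earlier answer to these questions.

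We answer all three. Call a matrix \emph{rational} if its entries lie in $\mathbb Q[i]$. Call a bounded function on $\N^l$ \emph{arithmetical} if it is a uniform limit of finitely valued functions whose level sets are definable in $(\N,+,\times)$. Our main result is the following.

\begin{thm}\label{main}
\
\begin{enumerate}
\item For a separable model $\X$ of $\Th(\gs)$, the following are equivalent:
\begin{enumerate}
\item $\X\cong\gs$;
\item $\X$ is $\lambda$-exact for some $\lambda<\infty$;
\item $\X$ is locally reflexive;
\item $C^*(\F_\infty)$ does not embed in $\X$;
\item $\X$ has the weak expectation property (WEP);
\item $\X$ is existentially closed;
\item $\X$ has the local lifting property (LLP).
\end{enumerate}
\item A real function on $\Ball(\gs)^n$ is a definable predicate if and only if it is uniformly continuous, it is $\Aut(\gs)$-invariant, and its values on the $n$-tuples of rational matrices form an arithmetical sequence.
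\item $\Th(\gs)$ is Turing equivalent to $\Th(\N,+,\times)$. For each $l$, some formula is not a uniform limit in $\gs$ of formulas with $l$ blocks of quantifiers.
\end{enumerate}
\end{thm}

For $\NG$, four of the five facts from \cite{GL} hold and one fails.

\begin{thm}\label{mainNG}
Theorem \ref{main}, without condition (g), holds for $\NG$ in the category of operator spaces. Furthermore:
\begin{enumerate}
\item $\NG$ is the prime model of its theory;
\item the theory of operator spaces has no model companion;
\item up to isomorphism, $\NG$ is the only separable $1$-exact existentially closed operator space;
\item some embedding of $\NG$ into its ultrapower is not elementary.
\end{enumerate}
\end{thm}

The method also applies to C*-algebras.

\begin{thm}\label{mainC}
Let $A$ be a unital separable simple nuclear C*-algebra and let $B\equiv A$. If $B$ is exact, has the WEP, or has the LLP, then $B$ is nuclear. In particular, $\mathcal O_2$ is the only separable exact model of its theory.
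\end{thm}

A formula sees only finitely many matrix levels. We nevertheless show in Section 3 that the minimal tensor norm $\|\sum x_i\otimes\bar y_i\|$ is a definable predicate in each of these structures. In Section 4 we use it to interpret arithmetic and to compare a tuple with the $k$-th rational matrix tuple, uniformly in $k$. A model with only standard numbers then inherits the finite-dimensional approximations of the original structure. A model with a nonstandard number contains limits of matrix tuples, which destroy exactness.

Several ingredients are borrowed. Quantum expanders are due to Hastings, and Lemma \ref{tags} adapts estimates of Pisier \cite{PiQ}. The spectral cutting in Section 3 goes back to Connes \cite{Co}, and recognizing a product by a $2\times2$ matrix follows Blecher and Neal (see \cite[\S5]{GL}). Our obstruction to the WEP is Ozawa's argument from \cite[\S4]{GS2}. The use of arithmetic is modelled on the theory of existentially closed groups \cite{Ho}; Goldbring and Hart \cite{GH} obtained upper bounds on the complexity of theories of operator algebras. Definability of tensor norms was studied by Goldbring and Sinclair \cite{GS3}. They show that outside the subhomogeneous case no predicate computes the minimal norm in \emph{every} model of a theory of C*-algebras. Our predicate is required to do so in only one.

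We use continuous logic as in \cite{BBHU,F}. A \emph{definable predicate} of a structure is a uniform limit of formulas in it. Such a predicate $P$ has a canonical interpretation $P^\X$ in each elementarily equivalent $\X$. Unless we say otherwise, tuples are finite tuples of contractions, and $\|x\|=\max_i\|x_i\|$. On $M_N$, the normalized trace is $\tau$, the associated norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\|\cdot\|_\HS$ is the unnormalized Hilbert--Schmidt norm.

\section{Preliminaries}

\subsection{Matrix ranges}

We treat two categories together. In the \emph{unital case}, objects are operator systems, morphisms are ucp maps, and $x^+=(1,x)$. In the \emph{nonunital case}, objects are operator spaces, morphisms are completely contractive (c.c.) maps, and $x^+=x$. Embeddings are completely isometric morphisms. We freely use the extension theorems of Arveson and Wittstock, Smith's lemma, and the representation of a c.c.\ map into $M_N$ as $V^*\pi(\cdot)W$, with $\pi$ a unital $*$-homomorphism and $V,W$ isometries \cite{Pa}.

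For a tuple $x$, let $W_N(x)$ be the set of its images under morphisms into $M_N$. The \emph{range} $W(x)=\bigcup_NW_N(x)$ is closed under direct sums and ucp maps. For $n$-tuples $x,y$, let $d(x,y)$ be the supremum over $N$ of the Hausdorff distance between $W_N(x)$ and $W_N(y)$. Put
\[
\Lambda(x,y)=\Big\|\sum_i x_i\otimes\bar y_i\Big\|_{\min},\qquad
\Delta(x,y)=\sup_a|\Lambda(a,x^+)-\Lambda(a,y^+)|,
\]
where $a$ runs over matrix tuples. The function $\Lambda$ is symmetric, decreases under c.c.\ maps, and is the supremum of its values on the ranges of $x$ and $y$. For matrix tuples,
\[
\Lambda(A,B)=\max\Big\{\re\sum_i\Tr(\eta^*A_i\xi B_i^*):\ \|\xi\|_\HS=\|\eta\|_\HS=1\Big\}.
\]

\begin{lemma}\label{dist}
For $n$-tuples, $\Delta\le nd$ and $d\le\omega(\Delta)$, where $\omega(s)=2s^{1/2}+2s^{1/4}$.
\end{lemma}

\begin{proof}
The first inequality is clear. Let $s>\Delta(x,y)$ and $X\in W_N(x)$. For all matrices $a_i$,
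\[
\Big\|\sum a_i\otimes X_i^+\Big\|\le\Big\|\sum a_i\otimes y_i^+\Big\|+s\max\|a_i\|.
\]
If $(\epsilon_i)$ is the unit vector basis of $\ell_\infty$, the map $y_i^+\oplus\sqrt s\,\epsilon_i\mapsto X_i^+$ therefore has cb norm at most $1+\sqrt s$. Extend it to the direct sum, restrict to the first summand, and divide by $1+\sqrt s$. This gives a c.c.\ map $\phi=V^*\pi(\cdot)W$ with $\|\phi(y^+)-X^+\|\le2\sqrt s$. In the unital case $\|V-W\|^2\le2\|1-\phi(1)\|\le4\sqrt s$, so the ucp map $V^*\pi(\cdot)V$ is within $2s^{1/4}$ of $\phi$.
\end{proof}

\subsection{$\gs$, $\NG$, and simple nuclear C*-algebras}

From now on, $G$ is $\gs$, $\NG$, or a unital separable simple nuclear infinite-dimensional C*-algebra. C*-algebras fall under the unital case, and their matrix norms and matrix unit balls are definable \cite{F}.

\begin{fact}[{\cite{L1,L2,L3}}]
Let $G$ be $\gs$ or $\NG$. Then $G$ is separable and nuclear, and every separable $1$-exact object embeds in $G$. Every isomorphism between finite-dimensional subobjects of $G$ is a pointwise limit of restrictions of automorphisms.
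\end{fact}

Nuclearity means that the identity is a pointwise limit of compositions $\psi\phi$ of morphisms through matrix algebras. Since $d(x,\phi(x))\le\|x-\psi\phi(x)\|$, every tuple in $G$ is a $d$-limit of rational matrix tuples. Moreover, $\phi(x)$ is within $d(x,y)$ of $W(y)$ for any $y$. Hence
\begin{equation}\label{inj}
\inf\{\|\Phi(y)-x\|:\ \Phi\text{ a morphism into }G\}\le d(x,y)\qquad(x\text{ in }G).
\end{equation}

\begin{lemma}\label{orbit}
If $G$ is $\gs$ or $\NG$, then $d(x,y)=\inf_{\alpha\in\Aut(G)}\|\alpha(x)-y\|$.
\end{lemma}

\begin{proof}
Clearly $d$ is at most the infimum. By \eqref{inj} there are morphisms $\Phi,\Psi:G\to G$ with $\|\Phi(x)-y\|$ and $\|\Psi(y)-x\|$ less than $d(x,y)+\eps$. The tuples $x\oplus\Phi(x)$ and $\Psi(y)\oplus y$ are this close to each other, and have the same ranges as $x$ and $y$. Embed $G\oplus_\infty G$ in $G$ and apply homogeneity.
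\end{proof}

\begin{lemma}\label{excision}
Every $M_N$ embeds in $G$. Moreover, let $x$ be a tuple in $G$, $X\in W_N(x)$, and $\eps>0$. There are a morphism $\phi:G\to M_N$ and a c.c.\ map $\psi:M_N\to G$, completely positive in the unital case, such that $\|\phi\psi-\mathrm{id}\|\le\eps$, $\|\phi(x)-X\|\le\eps$, and
\[
\|\psi(1)+t(x_i-\psi(X_i))\|\le1+|t|^2+\eps\qquad(t\in\mathbb C,\ |t|\le1).
\]
\end{lemma}

\begin{proof}
For $\gs$ and $\NG$, choose an embedding $j:G\oplus_\infty M_N\to G$ with $j(x\oplus X)$ close to $x$. Put $\psi(b)=j(0\oplus b)$, and let $\phi$ extend the second coordinate projection.

Let $G$ be a C*-algebra, represented irreducibly on $H$. Write $\approx$ for errors that can be made as small as we please. As $G$ contains no nonzero compact operators, there is an isometry $V:\mathbb C^N\to H$ with $V^*xV\approx X$ \cite[Proposition 1.7.1]{BO}. Put $\phi=V^*(\cdot)V$. By Kadison transitivity, $\phi$ maps the C*-algebra $G\cap\{VV^*\}'$ homomorphically onto $M_N$. A ucp lift of this quotient map embeds $M_N$ in $G$.

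Let $\xi_1,\dots,\xi_N$ be the columns of $V$, and choose $a_j\in G$ with $a_j\xi_1=\xi_j$. Excise the pure state given by $\xi_1$ \cite[Theorem 1.4.10]{BO}. We get a positive contraction $h$ with $h\xi_1=\xi_1$ such that the row $R=[a_1h\ \cdots\ a_Nh]$ satisfies $R^*R\approx1\otimes h^2$ and $R^*x_iR\approx X_i\otimes h^2$. Rescale $R$ slightly so that $\|R\|=1$, and put $\psi(b)=R(b\otimes h^2)R^*$.

Let $V_0:\mathbb C^N\to\mathbb C^N\otimes H$ send $v$ to $v\otimes\xi_1$. Then $RV_0\approx V$, so $R^*V\approx V_0$ and $\phi\psi\approx\mathrm{id}$. With $k=RR^*$ we have $\psi(1)\approx k^2$ and $\psi(X_i)\approx kx_ik$. For unit vectors $\xi,\eta$, let $u=\|(1-k^2)^{1/2}\xi\|$ and $v=\|(1-k^2)^{1/2}\eta\|$. Since $x_i-kx_ik=(1-k)x_i+kx_i(1-k)$ and $(1-k)^2\le1-k^2$,
\[
|\langle(k^2+t(x_i-kx_ik))\xi,\eta\rangle|\le1-\tfrac12(u^2+v^2)+|t|(u+v)\le1+|t|^2.\qedhere
\]
\end{proof}

We identify a matrix tuple with any copy of it in $G$ when we insert it into a function that depends only on ranges. By Lemma \ref{orbit}, every definable predicate of $\gs$ or $\NG$ is such a function, and is uniformly continuous for $d$.

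\subsection{Quantum expanders}

\begin{fact}[Hastings; see {\cite[\S1]{PiQ}}]\label{gap}
There are $\kappa$ and $C_0$ such that each $M_r$ contains a $\kappa$-tuple $U^r$ of unitaries with $U^r_1=1$ and
\[
\|\xi-\tau(\xi)1\|_2^2\le C_0\sum_i\|U^r_i\xi-\xi U^r_i\|_2^2\qquad(\xi\in M_r).
\]
\end{fact}

Rational unitaries are dense, and the inequality is decidable for them. After increasing $C_0$, we may thus take $U^r$ rational and computable in $r$. Every Hilbert $M_r$-bimodule is a multiple of $L^2(M_r)$, so in any such bimodule the inequality bounds the distance from $\xi$ to the central vectors. For $\kappa$-tuples put $\delta(a,b)=1-\Lambda(a,b)/\kappa\in[0,1]$.

\begin{lemma}\label{tags}
There is a constant $C$ such that:
\begin{enumerate}
\item $\delta(U^r,U^r)=0$, and $\delta(U^r,U^s)\ge1/C$ if $s\le r/2$;
\item $\delta(a,b)\le C\sqrt{\delta(a,U^r)}+C\sqrt{\delta(b,U^r)}$ for all $a,b,r$;
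\item if $c$ is a $\kappa$-tuple in $G$ and $\delta(a^j,c)<\eta$ for all $j\in\N$, then $\delta(a^i,a^j)<5\eta$ for some $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a tuple in $M_r$, let $b$ be arbitrary, and put $\delta=\delta(u,b)$. By Smith's lemma and polar decomposition, there are a c.c.\ image $B$ of $b$ in $M_r$ and positive $h,k\in M_r$ with $\|h\|_\HS=\|k\|_\HS=1$ such that
\[
\re\langle u,B\rangle=1-\delta,\qquad\text{where }\langle y,y'\rangle=\kappa^{-1}\sum_i\Tr(ky_ih{y'_i}^*).
\]
If $b$ lies in $M_s$, we can take $h$ of rank at most $s$. This form is positive semidefinite and $\langle y,y\rangle\le1-\delta(y,y)\le1$. Hence $\langle u,u\rangle$ and $\langle B,B\rangle$ are at least $1-2\delta$.

For (3), choose a matrix tuple $u$ with $d(c,u)\le\eta$. Each $a^j$ then has a c.c.\ image $A^j$ in $M_r$ with $\delta(A^j,A^j)<4\eta$. By compactness, two of the $A^j$ are within $\eta$ of each other.

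Now take $u=U^r$. Then $\|u_ih-ku_i\|_\HS$ and $\|u_ih-kB_i\|_\HS$ are $O(\sqrt\delta)$. As $u_1=1$, so is $\|h-k\|_\HS$, and Fact \ref{gap} gives $\|h-r^{-1/2}1\|_\HS=O(\sqrt\delta)$. If $h$ has rank at most $r/2$, the left side is at least $2^{-1/2}$. This proves (1). We also get $\|u_i-B_i\|_2=O(\sqrt\delta)$. Applying this to both $a$ and $b$, and using $\Lambda(a,b)\ge\re\sum\tau(A_iB_i^*)$, proves (2).
\end{proof}

For a $\kappa$-tuple $Z$ of matrices, let $R(Z)=\max\{\|Z_1-1\|_2,\ \max_i(1-\|Z_i\|_2)\}$.

\begin{lemma}\label{rigid}
For every $\eps>0$ there is $\eta>0$, independent of all dimensions, with the following property. Let $\Phi,\Phi':M_s\oplus M_r\to M_N$ be c.c., and identify $M_r$ with the second summand. Suppose that $R(Z)\le\eta$ and that $Z$ is within $\eta$ of both $\Phi(U^r)$ and $\Phi'(U^r)$. Then for all contractions $g,h\in M_r$ and $y\in M_s\oplus M_r$,
\[
|\tau(\Phi'(h)^*\Phi(g))-\tau(h^*g)|\le\eps,\qquad|\tau(\Phi'(h)^*\Phi(y)\Phi(g))-\tau(h^*yg)|\le\eps.
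\]
\end{lemma}

\begin{proof}
Write $\approx$ for Hilbert space errors that tend to $0$ with $\eta$, using the norm $\|T\|_2=\tau(T^*T)^{1/2}$ for operators defined on $\mathbb C^N$. Let $p$ be the unit of $M_r$ and $\Phi=V^*\pi(\cdot)W$. From $\Phi(p)\approx1$ we get $\pi(p)W\approx V$, and then $W\approx\pi(p)W\approx V$. So we may assume $\Phi=V^*\pi(\cdot)V$, and likewise $\Phi'={V'}^*\pi'(\cdot)V'$.

The operator $\xi=N^{-1/2}V{V'}^*$ is a unit vector in the bimodule of Hilbert--Schmidt operators, and $\tau(\Phi'(b)^*\Phi(a))=\langle a\xi,\xi b\rangle$. The hypothesis gives $\langle U_i^r\xi,\xi U_i^r\rangle\approx1$. Hence $\xi\approx p\xi p$ and $U_i^r\xi\approx\xi U_i^r$. By Fact \ref{gap}, $\xi$ is close to a central unit vector for $M_r$, which gives the first estimate.

That estimate for the pair $(\Phi,\Phi)$ shows that $\|\Phi(v)\|_2\approx1$ for every unitary $v\in M_r$. Thus $\pi(v)V\approx V\Phi(v)$, and $\Phi(y)\Phi(v)\approx\Phi(yv)$. Since $g$ is an average of two unitaries, the second estimate follows from the first.
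\end{proof}

\section{Definability of the minimal tensor norm}

\subsection{Traces on matrix ranges}

For a tuple $v$ in an operator space, not necessarily of contractions, put
\[
Q(v)=2\inf_{v=a+b}\Big(\Big\|\sum a_j^*a_j\Big\|+\Big\|\sum b_jb_j^*\Big\|\Big).
\]
The two terms are squares of column and row norms, so $Q$ is an existential formula on bounded sets. Also, $Q^{1/2}$ is a norm that decreases under c.c.\ maps. Let $Q_0(v)=\sup\{Q(V):V\in W(v)\}$. Then $Q=Q_0$ in $G$ by nuclearity, and in $B(H)$ by weak* compactness.

For matrices, the minimax theorem followed by entrywise minimization gives
\begin{equation}\label{Q}
Q(v)=\max_{\rho,\sigma}\sum_jq(v_j),\qquad q(b)=\sum_{k,l}\frac{2\sigma_k\rho_l}{\sigma_k+\rho_l}|b_{kl}|^2.
\end{equation}
Here $\rho,\sigma$ are density matrices with eigenvalues $\rho_l,\sigma_k$, the rows and columns of $b$ are taken in eigenbases of $\sigma$ and $\rho$ respectively, and $0/0=0$. Note that
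\[
q(b)\le\sum_{k,l}\tfrac12(\sigma_k+\rho_l)|b_{kl}|^2\le\|b\|^2,\qquad\sum_j\|v_j\|_2^2\le Q(v)\le\sum_j\|v_j\|^2.
\]

A \emph{moment function} is a continuous function of the normalized traces of finitely many $*$-monomials in a matrix tuple. For a real moment function $f$, put
\[
f^\sharp(x^1;\dots;x^m)=\sup\{f(X^1,\dots,X^m):\ N\in\N,\ X^j\in W_N(x^j)\}.
\]

\begin{thm}\label{traces}
Each $f^\sharp$ is a definable predicate of $G$.
\end{thm}

\begin{proof}
\textbf{Step 1:} \emph{$m=1$ and $f(X)=\re\tau(w(X))$ for a $*$-polynomial $w$.}

In the group algebra of the free group on letters $s_i,s_i'$, write $w((s+s')/2)=\sum_{g\in S}c_gg$, where $S$ is a ball of radius at least $1$. For $0<t<1$ and a tuple $y=(y_g)_{g\in S}$, let $v(y)$ list all the elements $t^{-2}y_g$ and $y_1+c_gy_g$. Put
\[
F_t(y)=\tfrac12\Big(Q(v(y))-|S|t^{-4}-\sum_g(1+|c_g|^2)\Big).
\]
Let $\beta_t(x,y)\ge0$ be the largest amount by which one of the following inequalities fails, the last being imposed only in the unital case:
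\begin{gather}
\left\|\begin{bmatrix}y_1&y_h\\y_g&-y_{gh}\end{bmatrix}\right\|\le\sqrt2\qquad(g,h,gh\in S),\label{c1}\\
\big\|y_1+\zeta t\big(x_i-\tfrac12(y_{s_i}+y_{s_i'})\big)\big\|\le1+t^2\qquad(\zeta^4=1),\label{c2}\\
\|1-2y_1\|\le1.\label{c3}
\end{gather}
We show that the formulas $P_t(x)=\sup_y(F_t(y)-t^{-2}\beta_t(x,y))$ converge uniformly to $f^\sharp$ as $t\to0$.

Given $X\in W_N(x)$, write each $X_i$ as an average of two unitaries. These define a representation $g\mapsto Y_g$ of the free group. Take $y_g=\psi(Y_g)$, with $\phi,\psi$ from Lemma \ref{excision}. Then $\beta_t(x,y)$ is as small as we like. Also $Q(v(y))\ge\sum_j\|\phi(v(y)_j)\|_2^2$, and this sum is as close as we like to $\sum_j\|v(Y)_j\|_2^2$. Expanding the latter gives $P_t(x)\ge f(X)$. Hence $P_t\ge f^\sharp$.

Conversely, suppose $F_t(y)-t^{-2}\beta_t(x,y)\ge f^\sharp(x)-1$. All implied constants below depend only on $w$. Since $F_t\le O(1)$, we have $\beta_t=O(t^2)$. Choose a morphism into a matrix algebra, and $\rho,\sigma$, that compute $Q(v(y))$ to within $t$ by \eqref{Q}. We suppress this morphism from the notation. Then $q(y_g)=1-O(t^4)$ for each $g$. Comparing harmonic and arithmetic means, and then applying the Cauchy--Schwarz inequality, we obtain
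\[
\sum_{k,l}\frac{(\sigma_k-\rho_l)^2}{\sigma_k+\rho_l}|(y_g)_{kl}|^2=O(t^4),\qquad\sum_{k,l}|\sigma_k-\rho_l|\,|(y_g)_{kl}|^2=O(t^2).
\]
Put $q'(b)=\sum\min(\sigma_k,\rho_l)|b_{kl}|^2$. The positive quadratic form $q-q'$ is $O(t^2)$ on each $y_g$, and hence on each $y_1+c_gy_g$.

For $\lambda>0$, let $\phi_\lambda(b)$ be the submatrix of $b$ with rows $\{k:\sigma_k>\lambda\}$ and columns $\{l:\rho_l>\lambda\}$. Pad it with zeros to a square whose size $N_\lambda$ is the larger of the two dimensions. Then $q'(b)=\int_0^\infty\|\phi_\lambda(b)\|_\HS^2\,d\lambda$. Each of the two dimensions has integral $1$, and the smaller is at least $\|\phi_\lambda(y_1)\|_\HS^2$. Therefore
\[
1\le\int_0^\infty N_\lambda\,d\lambda\le2-q'(y_1)=1+O(t^2).
\]
A direct sum of the finitely many maps $\phi_\lambda$, with suitable multiplicities, is thus a c.c.\ map $\phi:G\to M_N$ with
\[
\|\phi(b)\|_2^2=q(b)+O(t^2)\qquad\text{for }b=y_g\text{ and }b=y_1+c_gy_g.
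\]
Put $Y_g=\phi(y_g)$. Multiplying $\phi$ by a unitary, we may assume $Y_1\ge0$, so that $\tau(1-Y_1)=O(t^2)$.

Write $\approx$ for errors in $\|\cdot\|_2$ that tend to $0$ with $t$. Each $Y_g$ is close to a unitary. The image $T$ of the matrix in \eqref{c1} has $\|T\|\le\sqrt2+o(1)$ and $\|T\|_2^2=2-o(1)$, so $T^*T\approx2$. Its off-diagonal entry gives $Y_{gh}\approx Y_gY_h$.

Let $D_i=\phi(x_i)-\frac12(Y_{s_i}+Y_{s_i'})$. By \eqref{c2}, $\pm t\re(\zeta D_i)\le1-Y_1+O(t^2)$. Thus $\|D_i\|_1=O(t)$, and $D_i\approx0$ since $D_i$ is bounded. It follows that $\sum c_gY_g\approx w(\phi(x))$, whence
\[
F_t(y)\le\tfrac12\sum_g\big(\|Y_1+c_gY_g\|_2^2-1-|c_g|^2\big)+o(1)=f(\phi(x))+o(1).
\]
In the nonunital case, $\phi(x)\in W_N(x)$. In the unital case, \eqref{c3} gives $\re\tau(\phi(1))=1-o(1)$. Writing $\phi=V^*\pi(\cdot)W$, we get $V\approx W$, so $\phi(x)\approx V^*\pi(x)V\in W_N(x)$. In both cases $P_t(x)\le f^\sharp(x)+o(1)$.

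\textbf{Step 2:} \emph{$m=1$ and $f$ arbitrary.}

Let $K(x)$ be the closure of the set of vectors of those moments on which $f$ depends, as $X$ runs over $W(x)$. Direct sums show that $K(x)$ is a compact convex subset of a polydisc. By Step 1, its support function in each direction is definable. The nonempty compact convex subsets of the polydisc form a compact space in the Hausdorff metric, whose points are separated by these support functions. As $f^\sharp(x)$ is a continuous function of $K(x)$, the Stone--Weierstrass theorem applies.

\textbf{Step 3:} \emph{$m$ arbitrary.}

For contractive columns $(A_{jl})_{l\le m}$ over $M_N$, one for each $j\le m$, put
\[
\widetilde X^j_i=\sum_lA_{jl}^*X_i^jA_{jl}+\tau(X_i^j)\Big(1-\sum_lA_{jl}^*A_{jl}\Big).
\]
Then $\tilde f(X,A)=f(\widetilde X^1,\dots,\widetilde X^m)$ is a moment function. We claim that
\[
f^\sharp(x^1;\dots;x^m)=\sup_a\tilde f^\sharp((x,a)),
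\]
where $x$ is the concatenation of the $x^j$ and $a$ runs over $m$-tuples from $\Ball(M_{m,1}(G))$. The inequality $\ge$ holds because $\widetilde X^j$ is a ucp image of $X^j$. For $\le$, take morphisms $\phi_j:G\to M_N$ and apply Lemma \ref{excision} to $X=\bigoplus_j\phi_j(x)$ in $M_m\otimes M_N$. Let $A_{jl}$ be the matrix units of $M_m\otimes1$, and put $a_{jl}=\psi(A_{jl})$. Then $(X,A)$ is arbitrarily close to $W(x,a)$, and $\widetilde X^j=1\otimes\phi_j(x^j)$.
\end{proof}

\subsection{Tensor norms}

Write $A^1\cdots A^m$ for the tuple of all products $A^1_{i_1}\cdots A^m_{i_m}$, and use the same convention for tensor products. For $p$ of the appropriate length, put
\[
\Lambda_m(a^1,\dots,a^m;p)=\sup\{\Lambda(A^1\cdots A^m,B):\ N\in\N,\ A^j\in W_N(a^j),\ B\in W_N(p)\}.
\]
Thus $\Lambda_1=\Lambda$. If $p=\bigoplus_l b_l^1\otimes\dots\otimes b_l^m$ for finitely many matrix tuples $b_l^j$, then
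\begin{equation}\label{product}
\Lambda_m(a^1,\dots,a^m;p)=\max_l\prod_j\Lambda(a^j,b_l^j).
\end{equation}
Indeed, $\le$ is submultiplicativity of the norm, and $\ge$ follows by placing the $A^j$ on different tensor factors.

For $\gamma>0$, consider the moment function
\[
f_\gamma(A,B,\xi,\eta)=\frac{|\sum_i\tau(\eta^*A_i\xi B_i^*)|}{\max\{\gamma,\frac12(\|\xi\|_2^2+\|\eta\|_2^2)\}}.
\]

\begin{prop}\label{windows}
As $\gamma\to0$, the supremum of $f_\gamma(A^1\cdots A^m,B,\xi,\eta)$ over all $N$, all $A^j\in W_N(a^j)$ and $B\in W_N(p)$, and all contractions $\xi,\eta\in M_N$ converges uniformly to $\Lambda_m(a^1,\dots,a^m;p)$. Consequently $\Lambda_m$ and $\Delta$ are definable predicates of $G$.
\end{prop}

\begin{proof}
The supremum is at most $\Lambda_m$. Conversely, let $A=A^1\cdots A^m$ have length $n$, and let $\xi,\eta$ be Hilbert--Schmidt unit vectors attaining $\lambda=\Lambda(A,B)$. In terms of their nonzero singular values $\xi_l,\eta_k$ and the corresponding singular vectors,
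\[
\lambda=\sum_i\sum_{k,l}\eta_k\xi_l(A_i)_{kl}\overline{(B_i)_{kl}}.
\]
Partition $\mathbb R$ into intervals $I$ of length $L$, with a uniformly random offset. Let $\xi^I,\eta^I$ be the parts of $\xi,\eta$ whose singular values have logarithms in $I$. A pair $(k,l)$ is separated with probability at most $|\log(\eta_k/\xi_l)|/L$. Moreover,
\[
\eta_k\xi_l|\log(\eta_k/\xi_l)|\le\tfrac12(\eta_k^2+\xi_l^2),\qquad\sum_{k,l}\tfrac12(\eta_k^2+\xi_l^2)|(A_i)_{kl}(B_i)_{kl}|\le1.
\]
So for some partition, discarding the separated pairs changes $\lambda$ by at most $n/L$. The weights $w_I=\frac12(\|\xi^I\|_\HS^2+\|\eta^I\|_\HS^2)$ sum to $1$. Hence some $I$ with $w_I>0$ satisfies
\[
\Big|\sum_i\Tr((\eta^I)^*A_i\xi^IB_i^*)\Big|\ge(\lambda-n/L)\,w_I.
\]

Rescale $\xi^I,\eta^I$ by a common factor so that their nonzero singular values lie in $[e^{-L},1]$. Let $r$ be the sum of their ranks. Compress the $A^j$ to a subspace containing the ranges of $\xi^I$, $\eta^I$, and all $A^j_{i_j}\cdots A^m_{i_m}\xi^I$. Compress $B$ to a subspace of the same dimension containing the ranges of $(\xi^I)^*$ and $(\eta^I)^*$. This dimension can be taken at most $Kr$, where $K$ depends only on the lengths of the tuples. The displayed trace is unchanged, so $f_\gamma\ge\lambda-n/L$ on the compressions whenever $\gamma\le e^{-2L}/(2K)$.

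The supremum in the statement is definable by Theorem \ref{traces}: let $(\xi,\eta)$ run over the range of an additional pair $v$, and take $\sup_v$ over $G$. Finally, the supremum defining $\Delta$ can be taken over tuples $a$ in $G$.
\end{proof}

\section{Arithmetic}

\subsection{$G$ interprets arithmetic}

Put $t_j=U^{2^j}$ for $j\ge1$, $c_k=t_1\oplus\dots\oplus t_k$, and $c_0=0$. With $C$ from Lemma \ref{tags}, consider the definable predicate
\[
\nu(a)=\sup_{b,b'}\big(\delta(b,b')-C\sqrt{\delta(a,b)}-C\sqrt{\delta(a,b')}\big).
\]
Then $\nu(t_j)\le0$. Suppose that $\delta(a,t_i)$, $\delta(a',t_j)$, $\nu(a)$, and $\nu(a')$ are all less than $\eta$. If $i=j$, then $\delta(a,a')\le2C\sqrt\eta$. If $i\ne j$, then
\[
\delta(t_i,a')\le\eta+C\sqrt\eta+C\sqrt{\delta(a,a')},\qquad1/C\le\eta+C\sqrt\eta+C\sqrt{\delta(t_i,a')}.
\]
We can therefore fix $0<\alpha<1/9$, and then $0<\eta<\alpha/5$, so that under these assumptions
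\begin{equation}\label{margin}
\delta(a,a')<\alpha/2\ \text{ if }i=j,\qquad\delta(a,a')>9\alpha\ \text{ if }i\ne j.
\end{equation}

Let $\mu(a,c)=\max\{0,\,1-\max(\delta(a,c),\nu(a))/\eta\}$. Call $a$ an \emph{element} of $c$ if $\mu(a,c)>1/4$. Call $c$ a \emph{code} if:
\begin{itemize}
\item[(N1)] any two elements satisfy $\delta<\alpha$ or $\delta>8\alpha$, and $\delta<\alpha$ is an equivalence relation on the elements;
\item[(N2)] each class contains an $a$ with $\mu(a,c)>3/4$.
\end{itemize}
By Lemma \ref{tags}(3), a code has a finite number $|c|$ of classes. Since $\delta(a,c_k)=\min_{j\le k}\delta(a,t_j)$, it follows from \eqref{margin} that $c_k$ is a code with $|c_k|=k$.

There is a definable $\chi$ with values in $[0,1]$ such that $\chi(c_k)=1$ for all $k$, and $\chi(c)>0$ only for codes. To construct it, take a continuous $[0,1]$-valued function $u$ of $\delta(a,a),\delta(a,a'),\delta(a',a''),\delta(a,a'')$. Choose it to equal $1$ when these values violate (N1), and $0$ when they do not and all lie outside $(\alpha/2,9\alpha)$. Let $u'$ be a continuous cutoff of $\delta(a,a')$, equal to $0$ up to $\alpha/2$ and to $1$ from $\alpha$ on. The predicates
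\[
\sup_{a,a',a''}\min\{\mu(a,c),\mu(a',c),\mu(a'',c),u\},\qquad\sup_a\inf_{a'}\min\{\mu(a,c),\max(1-\mu(a',c),u')\}
\]
vanish at $c_k$, and imply (N1) and (N2) when they are less than $1/4$. Let $\chi$ be a cutoff of their maximum.

Now take a relation between the classes of $m\le3$ codes. Choose for each class a matrix tuple within $d$-distance $\alpha$ of one of its members. Let $p$ be the direct sum, over the $m$-tuples of classes in the relation, of the tensor products of the chosen tuples ($p=0$ for the empty relation). By \eqref{product}, the value $\kappa^{-m}\Lambda_m(a^1,\dots,a^m;p)$ on elements is at least $1-6\alpha$ if their classes are related, and at most $1-7\alpha$ otherwise. So a fixed cutoff $\varrho_m$ of $\Lambda_m$ gives the indicator function of the relation. We say that $p$ \emph{represents} the relation.

\begin{lemma}\label{SO}
Consider an existential second-order statement about the sets of classes of finitely many codes, with relation variables of arity at most $3$. It may mention given elements and given represented relations. Then its truth value, $0$ or $1$, is computed by a definable predicate of these data.
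\end{lemma}

\begin{proof}
Add to the first-order part the requirement that the quantified relations respect equivalence. Translate equality by a cutoff of $\delta$, relation symbols by $\varrho_m$, negation by $1-(\cdot)$, conjunction by $\min$, and ``there is $a$ in $c$'' by $\sup_a\min(\mu(a,c),\cdot)$. Then take the supremum over the parameters $p$ of the relation variables.

If the statement is true, let these parameters represent witnesses. By induction, using (N2), true subformulas with elements as arguments have value at least $3/4$, and false ones have value at most $1/4$.

For arbitrary parameters, consider the structure whose universes are the sets $\{a:\mu(a,c)>1/2\}$, which meet every class, and whose relations are $\{\varrho_m>1/2\}$. By induction, subformulas of value greater than $1/2$ are true there, and those of value less than $1/2$ are false. So the supremum is at most $1/2$ if the statement is false. A final cutoff completes the proof.
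\end{proof}

In particular, the relations $|c|=|c'|$, $|c|+|c'|=|c''|$, and $|c||c'|=|c''|$ are computed on codes by definable predicates. Call a bounded function $P(x,k)$, with $x$ in $G$ and $k$ a tuple of natural numbers, \emph{definable} if $P(x,|c|)$ is a uniform limit of formulas as $c$ runs over tuples of codes. For $P\ge0$ we have $\sup_kP(x,k)=\sup_c\chi(c)P(x,|c|)$. Hence definable functions are closed under quantification over $\N$ as well as over $G$, and they include all arithmetical functions.

We have thus interpreted $(\N,+,\times)$ in $G$. Each $\X\equiv G$ carries a model $\N^\X$ of true arithmetic, namely $\{c:\chi^\X(c)>0\}$ modulo the predicate for equality. Inequalities between definable functions transfer from $(G,\N)$ to $(\X,\N^\X)$.

\begin{lemma}\label{lists}
For each $n$ and $\eps>0$ there is a definable function $S(y,p,j)\ge0$ with the following property. For every finite list $b_1,\dots,b_l$ of matrix $n$-tuples, some parameter $p$ satisfies $|S(y,p,j)-\Delta(y,b_j)|\le\eps$ for all $y$ and all $1\le j\le l$.
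\end{lemma}

\begin{proof}
Let $p$ consist of $c_l$, a parameter representing the order $t_1<\dots<t_l$, and $p'=\bigoplus_jt_j^{\otimes L}\otimes b_j^+$. If $a$ is an element of $c_l$ in the class of $t_j$, then \eqref{product} and \eqref{margin} give, for all $z$,
\[
\left|\frac{\Lambda_{L+1}(a,\dots,a,z;p')}{\Lambda(a,c_l)^L}-\Lambda(z,b_j^+)\right|\le(n+1)\Big(\frac{1-9\alpha}{1-\eta}\Big)^L.
\]
Choose $L$ so that the right side is at most $\eps$, and truncate the denominator from below at $(\kappa/2)^L$. Subtracting the quotient from $\Lambda(z,y^+)$ and taking the supremum of the absolute value over $z$ gives a definable $S_0(y,p,a)\ge0$ that is within $\eps$ of $\Delta(y,b_j)$.

By Lemma \ref{SO}, a definable $I(a,p,c)\ge0$ indicates whether the classes of the code $c$ are in bijection with the classes of $c_l$ up to and including that of $a$. Let $\mu'=\max\{0,(4\mu-1)/3\}$ and put
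\[
S(y,p,j)=\sup_{a,c}\ \chi(c)\,1_{|c|=j}\,\mu'(a,c_l)\,I(a,p,c)\,S_0(y,p,a).\qedhere
\]
\end{proof}

\subsection{Recognizing matrix tuples}

We need a dimension-free way to produce a ucp map from approximate inner products. The next lemma is a Gaussian linearity test. A related stability theorem for homomorphisms is proved by other means in \cite{AT}.

\begin{lemma}\label{linear}
For every $\eps>0$ there is $\theta>0$, independent of all dimensions, with the following property. Let $E$ and $X$ be $n$-tuples in $M_r$ and $M_N$, and put $E_0=1$, $X_0=1$. Let $(g_j)$ be a finite $\theta$-net of $\Ball(M_r)$, and suppose that contractions $Y_j\in M_N$ satisfy
\[
|\tau(Y_{j'}^*X_iY_j)-\tau(g_{j'}^*E_ig_j)|\le\theta\qquad\text{for all }j,j'\text{ and }0\le i\le n.
\]
Then some ucp map $\Psi:M_N\to M_r$ satisfies $\|\Psi(X_i)-E_i\|_1\le\eps$ for all $i$.
\end{lemma}

\begin{proof}
For $0\ne g\in M_r$, let $z(g)$ be $\|g\|$ times the phase of the first nonzero entry of $g$. Put $F(g)=z(g)Y_j$, where $j$ is least with $\|g/z(g)-g_j\|\le\theta$. Then $F$ is Borel, $F(\zeta g)=\zeta F(g)$ for scalars $\zeta$, and
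\[
|\tau(F(h)^*X_iF(g))-\tau(h^*E_ig)|\le3\theta\|g\|\|h\|.
\]
Let $g$ have independent complex Gaussian entries of variance $1/r$. Then $\mathbb E\,gg^*=1$, and $\mathbb E\|g\|^2$ is bounded by an absolute constant. So whenever $g$ and $h$ both have this law, the left side has expectation $O(\theta)$.

Expand $F=\sum_mF_m$ in Hermite polynomials by total degree, and put $w_m=\mathbb E\|F_m(g)\|_2^2$. Equivariance under the circle shows that $F_0=0$ and that $V=F_1$ is complex linear. Take $i=0$, first with $h=g$, and then with $h=\frac12g+\frac{\sqrt3}2g'$ for an independent copy $g'$. By Mehler's formula,
\[
\sum_mw_m=1+O(\theta),\qquad\sum_m2^{-m}w_m=\tfrac12+O(\theta).
\]
Hence $\mathbb E\|F(g)-V(g)\|_2^2=\sum_{m\ge2}w_m=O(\theta)$.

Regard $V$ as an operator $L^2(M_r)\to L^2(M_N)$, and let the algebras act by left multiplication. Define a completely positive $\Psi_0:M_N\to M_r$ by applying to $V^*(\cdot)V$ the trace-preserving conditional expectation of $B(L^2(M_r))$ onto $M_r$. For a unitary $u\in M_r$, the choice $h=ug$ gives
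\[
\tau(u^*\Psi_0(X_i))=\mathbb E\,\tau(V(ug)^*X_iV(g))=\tau(u^*E_i)+O(\sqrt\theta).
\]
So $\|\Psi_0(X_i)-E_i\|_1=O(\sqrt\theta)$, including for $i=0$. Write $\Psi_0=b^{1/2}\Psi(\cdot)b^{1/2}$ with $b=\Psi_0(1)$ and $\Psi$ ucp. As $\|b^{1/2}-1\|_2^2\le\|b-1\|_1$, we get $\|\Psi(X_i)-E_i\|_1=O(\theta^{1/4})$.
\end{proof}

For each $n$, fix a computable enumeration $(e_k)$ of the rational matrix $n$-tuples. Quantities such as $\Lambda(e_k,e_{k'})$ and $\Delta(e_k,e_{k'})$ are arithmetical, since they arise from computable reals by countable suprema and infima.

\begin{thm}\label{recognize}
The function $(x,k)\mapsto\Delta(x,e_k)$ is definable in $G$.
\end{thm}

\begin{proof}
Fix $\eps>0$ and a rational $\theta$ as in Lemma \ref{linear}. We shall choose $L$ large, and then $\eps'<\eps$ small, independently of $x$ and $k$. For $E=e_k$ in $M_r$, choose a rational $\theta$-net $g_1,\dots,g_l$ of $\Ball(M_r)$, computably in $k$. Take $S$ from Lemma \ref{lists}, for tuples of length $n+\kappa+1$ and accuracy $\eps'$, and write $s_j(u)=S((x',z,u),p,j)$. Let $T(x,k)$ be the infimum over $x',z,p$ of the maximum of the four quantities
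\begin{gather*}
L\Delta(x,x'),\qquad L\inf_{Z\in W(z)}R(Z),\qquad L\max_{j\le l}\inf_us_j(u),\\
\sup\big(|\tau({Y'}^*X_iY)-\tau(g_{j'}^*E_ig_j)|-LR(Z)-Ls_j(u)-Ls_{j'}(u')\big).
\end{gather*}
The last supremum is over $0\le i\le n$, $j,j'\le l$, $u,u'\in\Ball(G)$, and $(X,Z,Y,Y')\in W(x',z,u,u')$. The function $T$ is definable by Theorem \ref{traces}. Here the arithmetical number $\tau(g_{j'}^*E_ig_j)$ may be discretized, since it enters in a $1$-Lipschitz way.

\smallskip
\noindent\textbf{Claim 1:} If $T(x,k)<\theta/4$, then $E$ is within $2\eps$ of $W_r(x)$ in $\|\cdot\|_1$.

Take witnesses $x',z,p$. Choose a morphism $\phi:G\to M_N$ with $LR(\phi(z))<\theta/4$, and $u_j$ with $Ls_j(u_j)<\theta/4$. Then $X=\phi(x')$ and $Y_j=\phi(u_j)$ satisfy the hypothesis of Lemma \ref{linear}. So $E$ is within $\eps$ of $W_r(x')$ in $\|\cdot\|_1$. For large $L$, Lemma \ref{dist} gives $d(x,x')\le\eps$.

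\smallskip
\noindent\textbf{Claim 2:} If $E$ is within $\eps'$ of $W_r(x)$ in norm, then $T(x,k)\le\theta/5$.

Choose $x^0$ in some $M_s$ with $d(x,x^0)\le\eps'$, and embed $M_s\oplus M_r$ in $G$. Put $x'=x^0\oplus E$ and $z=0\oplus U^r$. Let $p$ code the list $(x',z,0\oplus g_j)_{j\le l}$. Then $d(x,x')\le3\eps'$, so the first three quantities are at most $3nL\eps'$.

The expression in the fourth is negative unless $R(Z)$, $s_j(u)$, and $s_{j'}(u')$ are at most $2/L$. In that case, Lemma \ref{dist} gives morphisms $\Phi,\Phi'$ on $M_s\oplus M_r$ such that $(X,Z,Y)$ and $(X,Z,Y')$ are within $\omega(2/L+\eps')$ of $\Phi(x',z,0\oplus g_j)$ and $\Phi'(x',z,0\oplus g_{j'})$. By Lemma \ref{rigid}, the expression is at most $\theta/5$ for large $L$ and small $\eps'$. This proves the claim.

\smallskip
Let $T'$ be a cutoff of $T$, equal to $1$ up to $\theta/5$ and to $0$ from $\theta/4$ on. Let $(b_m)$ enumerate the rational matrix tuples of the same length as $x^+$. Put
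\[
H_\gamma(k,m)=\sup\{f_\gamma(e_k^+,B,\xi,\xi'):\ B\in W_r(b_m),\ \xi,\xi'\in\Ball(M_r)\},
\]
where $r$ is the size of $e_k$. This function is arithmetical. Moreover, $f_\gamma$ is $(n/\gamma)$-Lipschitz in $e_k$ for $\|\cdot\|_1$. By the two claims, $\sup_kT'(x,k)H_\gamma(k,m)$ is within $2n\eps/\gamma$ of the supremum in Proposition \ref{windows} for the pair $(x^+,b_m)$. Letting $\eps\to0$ and then $\gamma\to0$, we see that $\Lambda(x^+,b_m)$ is definable in $(x,m)$. Finally,
\[
\Delta(x,e_k)=\sup_m|\Lambda(x^+,b_m)-\Lambda(e_k^+,b_m)|.\qedhere
\]
\end{proof}

\section{The Gurarij operator system $\gs$}

In this section we prove Theorem \ref{main}, together with its analog for $\NG$.

\subsection{The definable predicates of $\gs$}

\begin{thm}\label{predicates}
Let $G$ be $\gs$ or $\NG$. A function $P:\Ball(G)^n\to\mathbb R$ is a definable predicate if and only if it is uniformly continuous, it is $\Aut(G)$-invariant, and $k\mapsto P(e_k)$ is arithmetical.
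\end{thm}

\begin{proof}
Assume the three conditions. By Lemmas \ref{dist} and \ref{orbit}, $P$ is uniformly continuous for $\Delta$. So $P(x)$ is the uniform limit of $\inf_k(P(e_k)+L\Delta(x,e_k))$ as $L\to\infty$. Now apply Theorem \ref{recognize}.

Conversely, it suffices to check arithmeticity for restricted formulas, that is, those built from rational constants and a fixed computable dense family of connectives. For atomic formulas it is clear. For a block of quantifiers, Lemma \ref{orbit} gives
\begin{equation}\label{block}
\sup_yP(e_k,y)=\inf_{j\ge1}\sup\{P(e,e'):\ (e,e')\text{ a rational matrix tuple},\ \Delta(e,e_k)<1/j\}.
\end{equation}
Quantifiers over the other sorts are treated in the same way, with the corresponding norm restriction on $e'$.
\end{proof}

\subsection{$\gs$ has no quantifier reduction}

As usual, the Turing degree of a complete theory is that of the problem of approximating the values of restricted sentences.

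\begin{thm}
Let $G$ be $\gs$ or $\NG$. Then $\Th(G)$ is Turing equivalent to $\Th(\N,+,\times)$. For each $l$, some formula is not a uniform limit in $G$ of formulas with $l$ blocks of quantifiers.
\end{thm}

\begin{proof}
The induction based on \eqref{block} is effective, so true arithmetic computes $\Th(G)$. Conversely, a sentence of arithmetic translates into a $\{0,1\}$-valued expression built from $\chi$ and the predicates for $=,+,\times$ by means of $\min$, $1-(\cdot)$, and $\sup$. These operations do not increase uniform errors. So we may replace the four predicates, once and for all, by restricted formulas within $1/10$ of them.

By \eqref{block}, there is also $l'$, depending only on $l$, such that $k\mapsto P(c_k)$ is computable from $0^{(l')}$ for every restricted $P$ with $l$ blocks. Choose an arithmetical set $J$ that is not computable from $0^{(l')}$. Some formula $P_J$ satisfies $|P_J(c_k)-1_J(k)|<1/8$ for all $k$. No restricted formula with $l$ blocks is within $1/8$ of $P_J$.
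\end{proof}

\subsection{Exact models of the theory of $\gs$}

We first treat models whose numbers are standard.

\begin{prop}\label{standard}
Let $G$ be $\gs$ or $\NG$, and let $\X\equiv G$ with $\N^\X=\N$. Then $\X$ is atomic. In particular, $G$ is prime, and $\X\cong G$ if $\X$ is separable.
\end{prop}

\begin{proof}
Fix $k\in\N$ and put $D=\Delta(\cdot,e_k)$. By Lemmas \ref{dist} and \ref{orbit}, $G$ satisfies
\[
\inf_xD(x)=0,\qquad\sup_x\inf_{x'}\max\{D(x'),\ \|x-x'\|-\omega(D(x))\}=0.
\]
Iterating these conditions in any model, we see that $D$ has zeros there, and that each $x$ is at distance at most $\omega(D(x))$ from the zero set. For each formula $P$, the quantity $|P(x)-P(e_k)|$ is bounded in $G$ by a continuous function of $D(x)$ vanishing at $0$. So the zeros of $D$ realize $\tp(e_k)$. This type is therefore realized in every model, and hence is principal \cite[\S12]{BBHU}.

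The equality $\sup_x\inf_k\Delta(x,e_k)=0$ transfers to $\X$, where $k$ still ranges over $\N$. Thus every type realized in $\X$ is a metric limit of principal types, and so is principal. Separable atomic models are prime and unique \cite[\S12]{BBHU}.
\end{proof}

For the rest of this section, $G$ may also be a C*-algebra. Recall that $\X\subseteq B(H)$ has the \emph{WEP} if the inclusion $\X\to\X^{**}$ extends to a morphism on $B(H)$. An operator system has the \emph{LLP} if its ucp maps into quotient C*-algebras have ucp lifts on finite-dimensional subsystems.

\begin{lemma}\label{wep}
Let $\X\equiv G$. Then $Q^\X=Q_0$ if $\X$ has the WEP, if $\X$ is existentially closed as an operator system or space, or (in the unital case) if $\X$ has the LLP.
\end{lemma}

\begin{proof}
We always have $Q^\X\ge Q_0=Q^{B(H)}$. Since $Q$ is existential, equality holds when $\X$ is existentially closed. With the WEP, $Q^{\X^{**}}\le Q^{B(H)}$ on $\X$. Also $Q^{\X^{**}}=Q^\X$ on $\X$, because forming a quotient norm commutes with passing to biduals.

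For the LLP, embed $\X$ elementarily in an ultrapower $G^\U\subseteq B(K)^\U$, and let $(x^m)$ represent $x$. A ucp lift gives tuples $y^m$ in $B(K)$ with $W(y^m)\subseteq W(x)$ and $\lim_\U\|y^m-x^m\|=0$. Hence $Q^\X(x)=\lim_\U Q_0(x^m)=\lim_\U Q_0(y^m)\le Q_0(x)$.
\end{proof}

Say that tuples $a_m$ \emph{converge weakly} to $b$ if $\Lambda(c,a_m^+)\to\Lambda(c,b^+)$ for every matrix tuple $c$. We use two such sequences.

First, enumerate $\F_\infty$ as $b_1,b_2,\dots$ inside $C^*(\F_\infty)$. Enumerate also the rational finite-dimensional unitary representations that are trivial on almost all generators. Let $a_{m,i}$ be the image of $b_i$ under the direct sum of the first $m$ of them. Since $C^*(\F_\infty)$ is residually finite-dimensional \cite[Theorem 7.4.1]{BO}, each finite subtuple of $(a_{m,i})_i$ converges weakly to the corresponding subtuple of $(b_i)$.

Second, let $\lambda=(\lambda_1,\dots,\lambda_5)$ be the generators of $C_r^*(\F_5)$. By Haagerup and Thorbj\o rnsen \cite{HT}, there are $5$-tuples $u_m$ of unitary matrices converging weakly to $\lambda$. We can take them rational and arithmetical in $m$. Indeed, the norms of rational matrices over the group ring are arithmetical, being limits of roots of moments. So we let $u_m$ be the first rational unitary tuple that is accurate to within $1/m$ on the first $m$ rational $c$.

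If $P_i$ projects onto the reduced words beginning with the $i$-th generator, then $\lambda_i=(1-P_i)\lambda_i+P_i\lambda_i$ is the sum of a contractive column and a contractive row \cite{HP}. Hence
\begin{equation}\label{HP}
Q(u_m)=5,\qquad Q_0(\lambda)\le4,\qquad\Big\|\sum c_i\otimes\lambda_i\Big\|\le2\sqrt5\max\|c_i\|.
\end{equation}

\begin{prop}\label{nonstandard}
Suppose that $\X\equiv G$ and $\N^\X\ne\N$. Then $\X$ is not exact with any constant, and $Q^\X\ne Q_0$. If $G$ is $\gs$ or $\NG$, then $C^*(\F_\infty)$ embeds in $\X$.
\end{prop}

\begin{proof}
Fix a nonstandard number $m^*$. Let $(a_m)$ be an arithmetical sequence of rational matrix tuples converging weakly to $b$. Put $D(x)=\Delta^\X(x,a_{m^*})$, which makes sense by Theorem \ref{recognize}. By transfer, $\inf D=0$. For each matrix tuple $c$ and $\eps>0$, there is a standard $m_0$ such that $G$ satisfies
\[
|\Lambda(c,x^+)-\Lambda(c,b^+)|\le\Delta(x,a_m)+\eps\qquad\text{for all }x\text{ and all }m\ge m_0.
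\]
For fixed $c$, the left side is a quantifier-free formula in $x$. Transferring, we obtain
\begin{equation}\label{overspill}
\Delta(x,b)\le D(x)\qquad(x\text{ in }\X),
\end{equation}
where the left side is computed from the actual matrix norms of $\X$.

Take $b$ to be the first $n$ generators of $C^*(\F_\infty)$. They span $\ell_1^n$ with its maximal operator space structure, and $\max\|c_i\|\le\Lambda(c,b)$. So \eqref{overspill} gives almost completely isometric copies of $\ell_1^n$ in $\X$. The exactness constant of $\ell_1^n$ is at least $n/(2\sqrt{n-1})$ for $n\ge2$ \cite[Chapter 21]{Pi}, so $\X$ is not exact with any constant.

Next take $a_m=u_m$. In $G$ we have $Q(x)^{1/2}\ge\sqrt5-\sqrt5\,\omega(\Delta(x,u_m))$ for all $x$ and $m$. So as $D(x)\to0$ in $\X$, we have $Q^\X(x)\to5$. On the other hand, $Q_0(x)\to Q_0(\lambda)\le4$ by \eqref{overspill}.

Finally, let $G$ be $\gs$ or $\NG$, and put $D_n(x)=\Delta^\X(x,(a_{m^*,i})_{i\le n})$. Lemmas \ref{dist} and \ref{orbit} transfer to the following statement: for each $n$-tuple $x$ in $\X$ and $\eps>0$, there is an $(n+1)$-tuple $(x',y)$ with $D_{n+1}(x',y)<\eps$ and $\|x-x'\|<\omega(D_n(x))+\eps$. Recursively choose $n$-tuples $x^n$ with $\omega(D_n(x^n))<2^{-n}$ such that $x^n$ is within $2^{-n}$ of the first $n$ entries of $x^{n+1}$. The limits $x_i=\lim_nx_i^n$ exist. By \eqref{overspill}, $b_i\mapsto x_i$ extends to an embedding of $C^*(\F_\infty)$.
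\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and its analog for $\NG$]
Since $G$ is nuclear, it is $1$-exact and has the WEP, and in the unital case it has the LLP \cite{KPTT}. Every $1$-exact space is locally reflexive \cite{EOR}. Local reflexivity passes to subspaces and fails for $C^*(\F_\infty)$ \cite[Chapter 18]{Pi}. Also $G$ is existentially closed \cite[\S4.4]{GL}; for $\NG$, see also Proposition \ref{ecNG} below. So (a) implies the other conditions.

If (a) fails, then $\N^\X\ne\N$ by Proposition \ref{standard}. By Proposition \ref{nonstandard} and Lemma \ref{wep}, all the other conditions fail too.
\end{proof}

\begin{cor}\label{companion}
There are existentially closed operator systems that are not elementarily equivalent, and likewise for operator spaces. The theory of operator spaces has no model companion.
\end{cor}

\begin{proof}
Let $G$ be $\gs$ or $\NG$. A separable existentially closed object containing $C^*(\F_\infty)$ is not isomorphic to $G$, so it is not elementarily equivalent to $G$. If a model companion existed, its models would be exactly the existentially closed objects. They would include $G$, and hence all models of $\Th(G)$. But $\Th(G)$ has separable models with nonstandard numbers.
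\end{proof}

\section{The Gurarij operator space $\NG$}

It remains to prove parts (3) and (4) of Theorem \ref{mainNG}.

\subsection{Existentially closed operator spaces}

\begin{prop}\label{ecNG}
A separable $1$-exact operator space $\X$ is existentially closed if and only if $\X\cong\NG$.
\end{prop}

\begin{proof}
Let $x$ be a tuple in $\NG\subseteq\mathcal Y$, let $y$ be a tuple in $\mathcal Y$, and fix $q$. A finite direct sum $\phi$ of c.c.\ maps from $\mathcal Y$ to matrix algebras can be chosen to almost preserve the norms on the span of $(x,y)$ up to level $q$, with $d(x,\phi(x))$ small. By Lemma \ref{orbit}, $\NG$ contains a copy of $\phi(x,y)$ whose first part is close to $x$. So $\NG$ is existentially closed.

Conversely, let $\X$ be existentially closed. Let $E\subseteq F$ be finite-dimensional and $1$-exact, with $E\subseteq\X$. By \cite{L1}, it suffices to extend the inclusion of $E$ to an almost complete isometry $F\to\X$. Fix $\eps>0$ and a c.c.\ injection $\beta:F\to M_s$ with $\|\beta^{-1}\|_{cb}\le1+\eps$. We construct maps $\psi_q:F\to\X$ fixing $E$, and $\theta_q:\X\to M_s$ extending $\beta|_E$, such that
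\[
\|\psi_q\|_q\le1+1/q,\qquad\|\theta_q\|_{cb}<1+\eps,\qquad\theta_q\psi_j=\beta\quad(1\le j\le q).
\]

Let $\theta_0$ be a c.c.\ extension of $\beta|_E$. Given $\theta_q$, form the pushout $\mathcal Y=(\X\oplus_1F)/\{(e,-e):e\in E\}$, which contains $\X$ and $F$ completely isometrically. The maps $\theta_q$ and $\beta$ combine to $\theta':\mathcal Y\to M_s$ with $\|\theta'\|_{cb}<1+\eps$. Put $X_q=E+\sum_{j\le q}\psi_j(F)$. Existential closedness gives $T:X_q+F\to\X$, fixing $X_q$, that is as nearly isometric as we wish at level $\max(q+1,s)$. Put $\psi_{q+1}=T|_F$. By Smith's lemma we may assume $\|\theta'T^{-1}\|_{cb}<1+\eps$, and we let $\theta_{q+1}$ extend $\theta'T^{-1}$ with the same cb norm.

Let $\theta$ be a pointwise cluster point of $(\theta_q)$, and let $\psi:F\to\X^{**}$ be a point-weak* cluster point of $(\psi_q)$. Then $\psi$ is c.c., it fixes $E$, and $\theta^{**}\psi=\beta$. Since $\X$ is locally reflexive \cite{EOR}, $\psi$ is a point-weak* limit of c.c.\ maps $F\to\X$. Convex combinations and a small perturbation give $\psi':F\to\X$ fixing $E$, with $\|\psi'\|_{cb}\le1+\eps$ and $\|\theta\psi'-\beta\|_{cb}\le\eps$. So at every matrix level,
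\[
(1+\eps)\|\psi'(f)\|\ge\big((1+\eps)^{-1}-\eps\big)\|f\|.\qedhere
\]
\end{proof}

\subsection{$\NG$ has a nonelementary embedding into its ultrapower}

\begin{prop}
For every nonprincipal ultrafilter $\U$ on $\N$, some embedding $\NG\to\NG^\U$ is not elementary.
\end{prop}

\begin{proof}
Let $x$ be the unit vector basis of a copy of $\ell_\infty^5$ in $\NG$, and let $\theta$ be a c.c.\ projection onto this copy. Let $u_m$, in $M_{N_m}$, be as in \eqref{HP}. Define $\phi_m:\ell_\infty^5\to M_{N_m}$ by $\phi_m(x)=u_m/(2\sqrt5)$. By \eqref{HP}, the induced map into $\prod_\U M_{N_m}$ is c.c. Choose embeddings $j_m:\NG\oplus_\infty M_{N_m}\to\NG$. Then
\[
\iota(y)=\big(j_m(y\oplus\phi_m\theta(y))\big)^\bullet
\]
is an embedding of $\NG$ into $\NG^\U$. The predicate $P(y)=\sup_a\Lambda(a,y)$ is definable by Proposition \ref{windows}, and $P(x)=1$. However,
\[
P^{\NG^\U}(\iota(x))\ge\lim_\U\frac{\Lambda(u_m,u_m)}{2\sqrt5}=\frac{\sqrt5}2>1.\qedhere
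\]
\end{proof}

\section{Simple nuclear C*-algebras}

\begin{proof}[Proof of Theorem \ref{mainC}]
We may assume that $A$ is infinite-dimensional, and take $G=A$. By Proposition \ref{nonstandard} and Lemma \ref{wep}, each of the three hypotheses implies $\N^B=\N$. So for every tuple $x$ in $B$ and $\eps>0$, there is a standard $k$ with $\omega(\Delta^B(x,e_k))<\eps$. Say $e_k$ lies in $M_s$.

As in \eqref{overspill}, $\Delta(x,e_k)\le\Delta^B(x,e_k)$. By Lemma \ref{dist}, some ucp map $\phi:B\to M_s$ has $\|\phi(x)-e_k\|<\eps$. Now consider
\[
P(x)=\inf_\psi\max\{\|\psi(e_k)-x\|,\ \|\psi(1)-1\|\},
\]
where $\psi$ runs over the completely positive maps on $M_s$ whose Choi matrix has norm at most $s$. These include all ucp maps. Their Choi matrices are the elements $s\,a^*a$ with $a$ a contraction in $M_s$ over the algebra, so $P$ is a definable predicate for C*-algebras. By \eqref{inj}, $P\le\omega(\Delta(\cdot,e_k))$ in $A$, and hence in $B$. We obtain a completely positive $\psi:M_s\to B$ with $\|\psi\|<1+\eps$ and $\|\psi\phi(x)-x\|<\eps(2+\eps)$. Thus $B$ is nuclear.

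The last assertion follows because $\mathcal O_2$ is the only separable nuclear model of its theory \cite[Corollary 2.9]{GS1}.
\end{proof}

Simplicity entered only through Lemma \ref{excision}. We have not determined whether it can be dropped.

\begin{question}
Is every exact C*-algebra that is elementarily equivalent to a nuclear one itself nuclear?
\end{question}

\end{document}
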